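\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}

\title{A short proof of homotopy vanishing\\ for isolated non-normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Libgober proved that if a hypersurface germ in $\C^{n+1}$, $n\ge 2$, has $r$
components and normal crossings outside of the origin, then the complement to
its link has fundamental group $\Z^r$ and no other homotopy below dimension $n$.
We obtain both assertions at once from one explicit Morse function. The proof
uses no Lefschetz theorem, no earlier result on connectivity or commutativity,
and no homology.
\end{abstract}

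\section{Introduction}

By a theorem of Milnor \cite{milnor}, the infinite cyclic cover of the
complement to the link of an isolated hypersurface singularity in $\C^{n+1}$
is $(n-1)$-connected. Libgober \cite{innc} found the analogue for reducible
germs. If $X=D_1\cup\dots\cup D_r$ has normal crossings outside of the origin
and $n\ge2$, then the complement $M$ to the link of $X$ has fundamental group
$\Z^r$, and its universal cover is $(n-1)$-connected. The purpose of this note
is to prove this theorem directly.

The proof in \cite{innc} has four ingredients. The group $\pi_1(M)$ is abelian
by the theorem of L\^e and K.~Saito \cite{LeSaito}. It acts trivially on
$\pi_k(M)$, $k<n$, by an argument based on the local Lefschetz theorem of Hamm
and L\^e \cite{HammLe}. The homology of $M$ is computed by a spectral sequence
from the connectivity of links of complete intersections \cite{Hamm}. Finally,
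an exact sequence converts homology into homotopy. The simplest earlier proof
known to us is that of Dimca and Libgober \cite{DL}, which also allows the
ambient germ to be an isolated complete intersection singularity. It obtains
commutativity from local Lefschetz theorems by an idea of Nori \cite{Nori},
computes the homology by induction with Gysin sequences, and ends with the
relative Hurewicz theorem. It thus keeps all four steps, and it still rests on
the local Lefschetz theorems and on Hamm's connectivity theorem.

None of these steps is needed below. Let $f_i=0$ be the equation of $D_i$ and
let $B$ be a small ball. We let the constant terms of the equations vary, and
consider
$$E=\{(x,t)\in B\times\C^r \ : \ |t|<\eta,\ \ f_i(x)\ne t_i \text{ for all } i\}.$$
A sphere in $M$ whose image under $(f_1,\dots,f_r)$ bounds a disk in $(\C^*)^r$
also bounds a disk in $E$, given by a one line formula. If this disk has
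dimension at most $n$, it can be pushed into $\partial E$ by the upward flow of
(a small perturbation of)
$$A|x|^2+\sum_i\log|f_i(x)-t_i|+\log(\eta^2-|t|^2),\qquad A\gg0 .$$
Since $\partial E$ retracts onto $M$, the sphere bounds a disk in $M$.

From singularity theory we use only the transversality of small spheres to an
analytic germ with isolated singularity. The rest is the Morse lemma, Sard's
theorem and general position. The devices themselves are classical. The estimate
of the Hessian is that of Andreotti and Frankel \cite{AF}, used for links in
\cite{milnor} and \cite{Hamm}. The retraction of $\partial E$ comes from the
usual proof of Ehresmann's theorem. The map $M\to(\C^*)^r$ is used in \cite{DL}.
The relation to Lefschetz theory is explained in Remark \ref{lefschetz}. Our
contribution is the choice of $E$ and of the function on it, for which ordinary
Morse theory suffices.

Section \ref{prelim} contains the statement of the theorem and two standard
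lemmas, with proofs. The theorem is proved in section \ref{vanishing}. The last
section has an example and two remarks.

\section{Preliminaries.}\label{prelim}

\subsection{Complements to reducible germs}

Let $D_1,\dots,D_r$ ($r\ge1$) be distinct irreducible germs of hypersurfaces at
$0\in\C^{n+1}$, with reduced equations $f_1,\dots,f_r$. Put
$$X=\bigcup_i D_i,\qquad f=(f_1,\dots,f_r),\qquad
I(x)=\{i : f_i(x)=0\},\qquad \rho(x)=|x|^2 .$$
As in \cite{innc}, we say that $X$ has {\it normal crossings outside of the
origin} if, away from $0$, the $D_i$ are nonsingular and cross normally.
Equivalently, at each $x\ne0$ near $0$ the differentials $df_i$, $i\in I(x)$,
are linearly independent over $\C$. Let $B$ be the closed ball about $0$ of a
sufficiently small radius $\epsilon$, and let $M=\partial B-X$.

\begin{theo}[Libgober {\cite[Theorem 2.2]{innc}}]\label{main}
Suppose that $X$ has normal crossings outside of the origin and that $n\ge2$.
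Then
$$\pi_1(M)=\Z^r,\qquad \pi_k(M)=0\quad\text{for } 2\le k<n .$$
\end{theo}

\subsection{Vector fields}

If a complex analytic germ $(V,0)$ is nonsingular outside of $0$, then $\rho$
has no critical points on $V-0$ near $0$. This is a standard consequence of the
curve selection lemma (\cite[(2.2)]{Looijenga}; see \cite[\S2]{milnor} for the
algebraic case). Applied to all intersections of the $D_i$, it shows that for
small $\epsilon$ and every $p\in B-0$ the real linear map
\begin{equation}\label{onto}
\bigl(d\rho,\ (df_i)_{i\in I(p)}\bigr):\ \C^{n+1}\longrightarrow \R\times\C^{I(p)}
\end{equation}
is onto at $p$. Nothing else is required of $\epsilon$.

\begin{lem}\label{fields}
There are open neighborhoods $N_i$ of $D_i\cap(B-0)$ in $B-0$, and smooth vector
fields $v_{a,b}$ on $B-0$ depending $\R$-linearly on $(a,b)\in\R\times\C^r$,
such that
$$d\rho(v_{a,b})=a\ \text{ on } B-0,\qquad df_i(v_{a,b})=b_i\ \text{ on } N_i .$$
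\end{lem}

\noindent{\it Proof.} Each $p\in B-0$ has a neighborhood $U_p$ which misses the
$D_j$ with $j\notin I(p)$ and on which (\ref{onto}) has a smooth linear right
inverse. Apply this inverse to $(a,(b_i)_{i\in I(p)})$, and glue the resulting
fields by a locally finite partition of unity $\{\lambda_p\}$ with
${\rm supp}\,\lambda_p\subset U_p$. Take for $N_i$ the complement to the union of
the supports of those $\lambda_p$ for which $i\notin I(p)$. \hfill$\Box$

\bigskip

The flow of $v_{1,0}$ preserves each $D_i$ and increases $\rho$ at unit speed.
It therefore gives a diffeomorphism
\begin{equation}\label{cone}
B-X\cong M\times(0,\epsilon^2]
\end{equation}
whose second coordinate is $\rho$. In particular $M$ is a deformation retract
of the connected space $B-X$.

\subsection{Pushing disks to the boundary}

\begin{lem}\label{morse}
Let $\varphi$ be a smooth function on a manifold with boundary $E$. Assume that:
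\begin{enumerate}
\item[\rm(a)] the sets $\{\varphi\ge c\}$, $c\in\R$, are compact;
\item[\rm(b)] $d\varphi(\nu)>0$ for some outward pointing vector field $\nu$
along $\partial E$;
\item[\rm(c)] at each critical point the Hessian of $\varphi$ is nondegenerate
and has at least $n+1$ positive eigenvalues.
\end{enumerate}
Then for $k<n$ every map $S^k\to\partial E$ which is null-homotopic in $E$ is
null-homotopic in $\partial E$.
\end{lem}

\noindent{\it Proof.} The critical points are interior and isolated. Near each
of them choose Morse coordinates $(y,z)$, so that
$\varphi={\rm const}+|y|^2-|z|^2$ and $y$ has at least $n+1$ components.
A partition of unity gives a vector field $\xi$ which equals $\nu$ on
$\partial E$, equals $(y,-z)$ near each critical point, and satisfies
$d\varphi(\xi)>0$ at all noncritical points.

By (a), each forward trajectory of $\xi$ stays in a compact set. So it either
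reaches $\partial E$ in finite time or converges to a critical point. Let $Z$ be
the set of initial points of trajectories of the second kind. Such a trajectory
eventually lies in one of the small disks $\{y=0\}$. Hence $Z$ is the union of
the preimages of these disks under the time $m$ maps of the flow, $m=1,2,\dots$.
This is a countable union of submanifolds of codimension at least $n+1$. Since
$\xi$ is transversal to $\partial E$, the set $E-Z$ is an open neighborhood of
$\partial E$, and following trajectories to their ends is a continuous
retraction $E-Z\to\partial E$.

A null-homotopy is a map to $E$ of a disk of dimension $k+1\le n$. By general
position it can be moved off $Z$ without changing it on the boundary sphere.
Now compose it with the retraction. \hfill$\Box$

\section{Homotopy vanishing.}\label{vanishing}

We now prove Theorem \ref{main}. Since $f_i$ has no zeros on the compact set
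$\partial B-N_i$, there is $\eta>0$ such that for all $i$, $a$, $b$
\begin{equation}\label{eta}
df_i(v_{a,b})=b_i\quad\text{at every } x\in\partial B \text{ with } |f_i(x)|\le2\eta .
\end{equation}
Put
$$E=\{(x,t)\in B\times\C^r \ : \ |t|<\eta,\ \ f_i(x)\ne t_i \text{ for all } i\}.$$
This is an open subset of $B\times\C^r$, hence a manifold with boundary
$\partial E=\{(x,t)\in E: x\in\partial B\}$. We identify $B-X$ with the slice
$t=0$ of $E$, so that $M\subset\partial E$.

\bigskip

\noindent{\it Step 1. $M$ is a retract of $\partial E$.}

\bigskip

\noindent The field $v_{0,-t}$ is tangent to $\partial B$. Let
$h_t:\partial B\to\partial B$ be its time one map. It depends smoothly on $t$,
and $h_0={\rm id}$. Suppose that $|t|<\eta$ and $h_t(x)\in D_i$. The trajectory
of $v_{0,t}$ starting at $h_t(x)$ arrives at $x$ at time $1$. By (\ref{eta}), the
value of $f_i$ on it at time $s\in[0,1]$ is $st_i$. So $f_i(x)=t_i$, and
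$(x,t)\notin E$. Therefore $(x,t)\mapsto h_t(x)$ maps $\partial E$ into $M$, and
it is the identity on $M$.

\bigskip

\noindent{\it Step 2. For $k<n$, a map $S^k\to\partial E$ which is null-homotopic
in $E$ is null-homotopic in $\partial E$.}

\bigskip

\noindent We apply Lemma \ref{morse} to $\varphi=\varphi_0-\ell$, where
$$\varphi_0(x,t)=A|x|^2+\sum_{i=1}^r\log|f_i(x)-t_i|+\log(\eta^2-|t|^2).$$
The constant $A>0$ and the real linear form $\ell$ on $\C^{n+1}\times\C^r$ are
chosen below.

(a) Every term of $\varphi$ is bounded above on $E$. So on $\{\varphi\ge c\}$
each logarithm is bounded below. Hence this set is closed in the compact set
$B\times\{|t|\le\eta\}$.

(b) The field $\nu=(v_{1,0}(x),0)$ along $\partial E$ is bounded and points
outward, and
$$d\varphi_0(\nu)=A+\sum_{i=1}^r{\rm Re}\,\frac{df_i(v_{1,0})}{f_i(x)-t_i}.$$
Where $|f_i(x)|\le2\eta$, the $i$-th numerator vanishes by (\ref{eta}).
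Elsewhere the $i$-th denominator has modulus greater than $\eta$. So the sum is
bounded on $\partial E$, and we fix $A>0$ so large that $d\varphi_0(\nu)\ge1$.
Then $d\varphi(\nu)>0$ for all sufficiently small $\ell$.

(c) By Sard's theorem we can take such an $\ell$ to be a regular value of the
map which sends an interior point of $E$ to the differential of $\varphi_0$ at
that point. Then the critical points of $\varphi$ are nondegenerate. For fixed
$t$, the function $\sum\log|f_i(x)-t_i|$ is locally the real part of a
holomorphic function of $x$. Hence at a critical point the quadratic term of the
Taylor series of $\varphi$, restricted to $\C^{n+1}\times0$, is
$$A|u|^2+{\rm Re}\,Q(u)$$
for some complex quadratic form $Q$. Choose a complex basis of $\C^{n+1}$ in which
$Q=u_1^2+\dots+u_q^2$, $0\le q\le n+1$. On the real span of this basis $Q\ge0$.
So the Hessian is positive definite on a real subspace of dimension $n+1$.

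\bigskip

\noindent{\it Step 3. End of the proof.}

\bigskip

\noindent We claim that $f:M\to(\C^*)^r$ is injective on $\pi_k$ for $1\le k<n$.
Let $\sigma:S^k\to M$ be such that $f\circ\sigma$ is null-homotopic in $(\C^*)^r$.
Choose a ball $B'\subset B$ about $0$ on which $|f|<\eta/2$. By (\ref{cone}),
$\sigma$ is homotopic in $B-X$ to a map $\sigma':S^k\to B'-X$. The map
$f\circ\sigma'$ takes values in
$$P=\{w\in(\C^*)^r : |w|<\eta/2\},$$
and the inclusion $P\subset(\C^*)^r$ is a homotopy equivalence. So
$f\circ\sigma'$ extends to a map $g:\Delta\to P$ of the disk $\Delta$ bounded by
$S^k$. Since $B'$ is convex, $\sigma'$ extends to a map $G:\Delta\to B'$.
Consider
$$(G,\ f\circ G-g):\ \Delta\longrightarrow B\times\C^r .$$
It takes values in $E$, because $|f\circ G-g|<\eta$ and no coordinate of $g$
vanishes. On $S^k$ it equals $(\sigma',0)$. Thus $\sigma$ is null-homotopic in
$E$, hence in $\partial E$ by Step 2, hence in $M$ by Step 1. This proves the
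claim.

Since $\pi_k((\C^*)^r)=0$ for $k\ge2$, we obtain $\pi_k(M)=0$ for $2\le k<n$.
Since $n\ge2$, the claim also shows that $f_*$ embeds $\pi_1(M)=\pi_1(B-X)$ in
$\pi_1((\C^*)^r)=\Z^r$. A small loop around $D_i$, at a nonsingular point of
$D_i$ lying on no other component, is sent to the $i$-th basis vector. So $f_*$
is onto and $\pi_1(M)=\Z^r$. \hfill$\Box$

\section{Examples and Remarks}

\begin{exam}\rm
For $r=1$ the hypothesis says that $X$ has at most an isolated singularity.
The Milnor fiber is homotopy equivalent to the infinite cyclic cover of $M$, so
for $n\ge2$ the argument reproves that it is $(n-1)$-connected. For
$f=x_0^2+\dots+x_n^2$ the fiber is homotopy equivalent to $S^n$ and
$\pi_n(M)=\Z$. Hence the range $k<n$ cannot be enlarged.
\end{exam}

\begin{rem}\label{lefschetz}\rm
In the coordinates $x$ and $w=f(x)-t$, the space $E$ is a neighborhood of the
graph of $f$ with the hyperplanes $w_i=0$ removed. So Theorem \ref{main} is a
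statement of Lefschetz type for the graph, in the spirit of \cite{HammLe} and
\cite{GM}. Turning an inverse image into an intersection inside a product is
familiar from the connectedness theorems \cite{FL}, and extra variables are
introduced in a different way in Step 2 of the proof in \cite{innc}. It is also
standard in Lefschetz theory to compare a local complement with its boundary by
Morse theory of $|x|^2$, usually in stratified form (see for instance
\cite[\S1]{Hamm26}). Here the logarithms take the place of a stratification.
They keep the flow away from the deleted hypersurfaces and from $|t|=\eta$,
and they do not weaken the estimate of the Hessian because they are
pluriharmonic in $x$.
\end{rem}

\begin{rem}\rm
The normal crossing condition enters only through the surjectivity of
(\ref{onto}). The case $k=1$ of Step 3 is the case of the theorem of L\^e and
Saito which is quoted in the proof of Theorem \ref{main} in \cite{innc}. Their
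full theorem also allows a component to cross itself. That situation lies
outside the hypothesis of Theorem \ref{main} and is not treated here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} A.~Andreotti, T.~Frankel, The Lefschetz theorem on hyperplane
sections, Ann. of Math. 69 (1959), 713--717.

\bibitem{DL} A.~Dimca, A.~Libgober, Local topology of reducible divisors,
arXiv:math/0303215.

\bibitem{FL} W.~Fulton, R.~Lazarsfeld, Connectivity and its applications in
algebraic geometry, Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem{GM} M.~Goresky, R.~MacPherson, Stratified Morse Theory, Springer, 1988.

\bibitem{Hamm} H.~Hamm, Lokale topologische Eigenschaften komplexer R\"aume,
Math. Ann. 191 (1971), 235--252.

\bibitem{Hamm26} H.~Hamm, Semi-local Zariski-van Kampen theorems,
arXiv:2611.32880.

\bibitem{HammLe} H.~Hamm, L\^e D.~T., Un th\'eor\`eme de Zariski du type de
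Lefschetz, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 317--355.

\bibitem{LeSaito} L\^e D.~T., K.~Saito, The local $\pi_1$ of the complement of a
hypersurface with normal crossings in codimension 1 is abelian, Ark. Mat. 22
(1984), 1--24.

\bibitem{innc} A.~Libgober, Isolated non-normal crossings, in: Real and Complex
Singularities, Contemp. Math. 354, Amer. Math. Soc., 2004; arXiv:math/0211264.

\bibitem{Looijenga} E.~Looijenga, Isolated Singular Points on Complete
Intersections, London Math. Soc. Lecture Note Ser. 77, Cambridge Univ. Press, 1984.

\bibitem{milnor} J.~Milnor, Singular Points of Complex Hypersurfaces, Ann. of
Math. Studies 61, Princeton Univ. Press, 1968.

\bibitem{Nori} M.~Nori, Zariski's conjecture and related problems, Ann. Sci.
\'Ecole Norm. Sup. (4) 16 (1983), 305--344.

\end{thebibliography}

\end{document}
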